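# Quadratic-time sparse PCA by ball carving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iakovidis and Pensia showed that sparse-PCA certification takes deterministic time $O(d^2+dk^{O(\log k)})$. We give a one-page proof of their theorem, including the full tradeoff between time and approximation. Their spectral localization argument is replaced by an induction that uses only the pigeonhole principle and the expansion of a quadratic form. A separate last section, not needed for this proof, answers their question of whether time $d^2\operatorname{poly}(k)$ is possible.

## 1. Known results and what is new

Let $M$ be a real symmetric $d\times d$ matrix, let $1\le k\le d$, and write $Q(x)=x^\top Mx$. A vector is *$k$-sparse* if it has at most $k$ nonzero coordinates. We call $M$ *$s$-PSD* if $Q(x)\ge0$ for every $s$-sparse $x$. We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_1$ for the entrywise $\ell_1$ norm. As in [IP], time counts operations on real numbers.

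The standard semidefinite relaxation of sparse PCA [dEJL] maximizes $\langle M,X\rangle$ over
$$\mathcal X_k=\{X\succeq0:\ \operatorname{tr}X=1,\ \|X\|_1\le k\}.$$
A $k$-sparse unit vector $v$ has $\|v\|_1^2\le k$, so $vv^\top\in\mathcal X_k$.

General-purpose solvers for this relaxation take $\Omega(d^4)$ time; see [KSTZ, IP]. Earlier fast methods needed more structure, such as a sparse leading eigenvector [KSTZ] or small connected components after thresholding [DZZ]. The best known result for general inputs is the main theorem of [IP].

**Theorem 1 (Iakovidis–Pensia).** *There is a deterministic algorithm that, given $M\succeq0$ and $k$, runs in time $O(d^2+dk^{O(\log k)})$ and has the following guarantee. If $Q(v)>2$ for some $k$-sparse unit vector $v$, it returns either an $O(k^2)$-sparse unit vector $u$ with $Q(u)>1$, or a matrix $X\in\mathcal X_k$ with $\langle M,X\rangle>1$.*

We know of no proof other than the original one. We prove the following general form.

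**Theorem 2.** *Let $r,L\ge1$ be integers, and let $\beta,\tau,\eta>0$ satisfy $r\tau^2>\beta^2$. Let $M$ be $\max\{k,r+1\}$-PSD, and suppose some $k$-sparse unit vector $v$ has*
$$Q(v)\ \ge\ k^{1/(2L)}(\beta+\eta)+\tau k. \tag{1}$$
*Then a deterministic algorithm finds either an $r$-sparse unit vector $u$ with $Q(u)>\beta$, or a matrix $X\in\mathcal X_k$ with $\langle M,X\rangle>\beta$. Its running time, whether or not (1) holds, is*
$$O\big(d^2+d\,(r+1)^{O(L)}\operatorname{polylog}(2+\beta/\eta)\big).$$
*In the same time it can instead find an $r^{2L}$-sparse unit vector $u$ with $Q(u)>\beta$.*

To get Theorem 1, take
$$\beta=1,\quad \tau=\frac1{2k},\quad r=5k^2,\quad \eta=\frac1{20},\quad L=\max\{1,\lceil\log_2k\rceil\}.$$
Then $r\tau^2=5/4$, and the right side of (1) is at most $1.05\sqrt2+0.5<2$.

Theorem 2 gives both guarantees of the formal statement in [IP], the corollary "Sparse PCA tradeoff" in their Section 2.2. It is slightly stronger in two ways:

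- Their hypothesis has $\beta+\eta+\tau k$ where (1) has $\beta+\eta$.
- Their vector-only guarantee is randomized and also assumes that $M$ is $(r+1)^L$-PSD.

**What is new.** The algorithm and its degree bound are essentially those of [IP]. The new part is the argument for the central step, that searching small balls suffices (Lemma 3). It uses no eigenvalues, operator norms or matrix powers. Theorem 4 in Section 4 is also new.

**The one external tool.** Like [IP], we use a polynomial-time SDP solver on small submatrices. Given a symmetric $m\times m$ matrix with entries in $[-\beta,\beta]$, the ellipsoid method [GLS] deterministically finds a point of $\mathcal X_k$ whose value is within $\eta/2$ of the maximum. It takes time $\operatorname{poly}(m,\log(2+\beta/\eta))$.

## 2. The proof

Form a graph on $\{1,\dots,d\}$ by joining distinct $i,j$ when $|M_{ij}|\ge\tau$. The *ball* $B(i,t)$ is the set of vertices at distance at most $t$ from $i$. A *restriction* of a vector is obtained by setting some of its coordinates to zero.

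**Lemma 3 (ball carving).** *Let $M$ be $k$-PSD, let $v$ be $k$-sparse, let $\ell\ge1$ be an integer, and let $b\ge0$. Suppose $Q(w)\le b\|w\|^2$ for every restriction $w$ of $v$ that is supported in a ball of radius $\ell$. Then*
$$Q(v)\le k^{1/\ell}\,b\,\|v\|^2+\tau\|v\|_1^2 .$$

*Proof.* Induct on the size of the support. The case $v=0$ is trivial.

Choose $i$ with $|v_i|$ largest, and put $m_t=\sum_{j\in B(i,t)}v_j^2$. Since $m_\ell\le km_0$, some $t\in\{0,\dots,\ell-1\}$ has $m_{t+1}\le k^{1/\ell}m_t$.

Write $v=x+y+z$, where $x$ is the restriction to $B(i,t)$, $y$ is the restriction to $B(i,t+1)\setminus B(i,t)$, and $z$ is the rest. Expanding gives
$$Q(v)=Q(x+y)+Q(y+z)-Q(y)+2x^\top Mz .$$
The four terms satisfy
$$
\begin{aligned}
Q(x+y)&\le b\,m_{t+1}\le k^{1/\ell}b\,\|x\|^2 &&\text{by hypothesis and the choice of }t,\\
Q(y+z)&\le k^{1/\ell}b\,\|y+z\|^2+\tau\|y+z\|_1^2 &&\text{by induction, since }x\ne0,\\
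-Q(y)&\le0 &&\text{since }M\text{ is }k\text{-PSD},\\
2x^\top Mz&\le2\tau\|x\|_1\|y+z\|_1 &&\text{since no edge joins the supports of }x\text{ and }z.
\end{aligned}
$$
Add them, using $\|x\|^2+\|y+z\|^2=\|v\|^2$ and $\|x\|_1+\|y+z\|_1=\|v\|_1$. ∎

**Proof of Theorem 2.** The algorithm has three steps.

1. If some $M_{ii}>\beta$, return $e_i$.
2. If some vertex $i$ has at least $r$ neighbours, take a set $J$ of $r$ of them and return $u=r^{-1/2}\sum_{j\in J}\operatorname{sign}(M_{ij})e_j$.
3. For each $i$, solve the relaxation to accuracy $\eta/2$ on the principal submatrix indexed by $B(i,2L)$. Return the best solution $X$, padded with zeros.

*Correctness.* Step 1 is clearly correct. In step 2, $M$ is positive semidefinite on $J\cup\{i\}$, so Cauchy–Schwarz gives
$$\beta^2<r\tau^2\le(u^\top Me_i)^2\le Q(u)M_{ii}\le\beta\,Q(u).$$

For step 3, choose $w$ to maximize $b=Q(w)/\|w\|^2$ among the nonzero restrictions of $v$ supported in a ball of radius $2L$. Lemma 3 gives $Q(v)\le k^{1/(2L)}b+\tau k$, so $b\ge\beta+\eta$ by (1). The matrix $ww^\top/\|w\|^2$ is feasible on that ball. Hence $\langle M,X\rangle\ge b-\eta/2>\beta$.

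*Running time.* Building the adjacency lists and running steps 1 and 2 takes time $O(d^2)$. In step 3 all degrees are less than $r$, so each ball has at most $r^{2L}$ vertices. Also $|M_{ij}|\le\sqrt{M_{ii}M_{jj}}\le\beta$. Thus $d$ breadth-first searches and $d$ solver calls take the stated time.

*Vector output.* To return a vector in step 3, compute a Cholesky factorization $X=\sum_a x_ax_a^\top$ on the chosen ball. Since $\sum_a\|x_a\|^2=1$ and $\sum_aQ(x_a)>\beta$, some $x_a$ has $Q(x_a)>\beta\|x_a\|^2$. Return $x_a/\|x_a\|$. ∎

This completes the proofs of Theorems 1 and 2.

## 3. Comparison and credit

To localize a vector with support $S$, the proof in [IP] proceeds as follows.

1. It thresholds $M_{S,S}$ to a matrix $H$ and bounds the error in operator norm.
2. It compares the operator and Frobenius norms of $H^L$ to find a long column.
3. It uses walks to identify that column with a column of a power of a principal submatrix of $H$.
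4. Since thresholding can destroy positivity, it uses a case analysis to show that the norm of this submatrix comes from a positive eigenvalue.
5. It transfers that eigenvalue back to $M$, paying the thresholding error a second time.

Lemma 3 needs none of these steps. The matrix is never changed, so positivity is never lost and the small entries are paid for once. The local witness is a restriction of the given vector.

The original proof also reaches its candidate supports through truncated power steps, analysed by a discovery lemma and a branching induction. We search the graph directly, as [IP] do in their subquadratic algorithm. The Cauchy–Schwarz line for step 2 is their heavy-row observation.

Growing a ball until the next layer is light is the classical region-growing idea [Awe, LR]. In coarse geometry, related decompositions of a measure are used to localize operator norms [CTWY, BNSWW]. In Lemma 3 the boundary layer $y$ is kept in both pieces, and positivity lets us drop the resulting term $-Q(y)$.

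**Remark on the radius.** We search radius $2L$ where [IP] search radius $L$. This changes only the constant in $O(L)$. If radius $L$ is wanted, the following variant gives it.

Let $v$ maximize $Q(v)-\tau\|v\|_1^2$ over $k$-sparse unit vectors. By (1), the maximum $\lambda$ is at least $k^{1/(2L)}(\beta+\eta)$. Choose $i$ with $|v_i|$ largest, let $x_t$ be the restriction of $v$ to $B(i,t)$, and put $b=\max_{t\le L}Q(x_t)/\|x_t\|^2$.

For $u=v+\theta x_t$ with $|\theta|<1$, the expression $Q(u)-\tau\|u\|_1^2-\lambda\|u\|^2$ is a polynomial in $\theta$, maximized at $0$. Its derivative there vanishes, so for $t<L$,
$$\lambda\|x_t\|^2=x_t^\top Mv-\tau\|x_t\|_1\|v\|_1\le x_t^\top Mx_{t+1}\le b\,\|x_t\|\,\|x_{t+1}\|.$$
Hence $(\lambda/b)^L\le\|x_L\|/\|x_0\|\le\sqrt k$, and $b\ge\beta+\eta$.

## 4. Addendum: polynomial dependence on $k$

The main open question of [IP] is whether time $d^2\operatorname{poly}(k)$ is possible. We answer it with a different algorithm. Nothing above depends on this section.

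**Theorem 4.** *Suppose $M\succeq0$, $d\ge2$, and $Q(v)>2$ for some $k$-sparse unit vector $v$. Then one can deterministically find $X\in\mathcal X_k$ with $\langle M,X\rangle>1$ in time $O(d^2k^{11}\log^4d)$.*

It follows that the task of Theorem 1 takes time $O(d^2k^{15})$. If $k\ge\ln d$, use Theorem 4. Otherwise the bound in Theorem 1 is already $O(d^2)$. We have not optimized the exponents.

The proof combines matrix multiplicative weights [AK], Clarkson's reweighting [Cla], and a greedy packing in the style of [BE]. We use the Golden–Thompson inequality [Gol, Tho]: $\operatorname{tr}e^{U+V}\le\operatorname{tr}(e^Ue^V)$ for real symmetric $U,V$.

If some $M_{ii}>1$, return $e_ie_i^\top$. This covers $k=1$. So assume that $k\ge2$ and all $|M_{ij}|\le1$. Then $A=M/2-I$ has entries in $[-1,1]$, and $v^\top Av>0$. Fix a set $S$ of exactly $k$ indices containing the support of $v$. The algorithm knows neither $v$ nor $S$.

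**Lemma 5.** *Let $p$ be a probability vector with positive entries, and let $D=\operatorname{diag}(p)$. Let $W$ be symmetric with $v^\top Wv\ge0$. In time $O(d^2\log d)$ one can find either*

*(a) a set $C$ that meets $S$ and has $p(C)\le1/(2k)$, or*

*(b) a symmetric matrix $X$ with at most $3d$ nonzero entries such that*
$$\operatorname{tr}X=1,\qquad\|X\|_1\le k,\qquad\langle W,X\rangle\ge0,\qquad-6k^2D\preceq X\preceq6k^2D.$$

*Proof.* An *atom* is a matrix
$$E=e_he_h^\top\pm\tfrac{k-1}2\,(e_ie_j^\top+e_je_i^\top),\qquad i\ne j.$$
Its indices are the elements of $\{h,i,j\}$. It has trace $1$ and $\|E\|_1=k$. Also $\pm E\preceq k\Pi_E$, where $\Pi_E$ is the coordinate projection onto its indices.

Give each index $i$ a budget $p_i$. Call an atom *available* if all its indices have positive remaining budget. While some available atom has $\langle W,E\rangle\ge0$, select it, let $c_E$ be the least remaining budget among its indices, and subtract $c_E$ from each of their budgets.

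Each selection exhausts an index, so there are at most $d$ selections. The best available atom combines the largest available $W_{hh}$ with the largest available off-diagonal $|W_{ij}|$. Sorting these two lists once and scanning them therefore implements the process in time $O(d^2\log d)$.

Let $C$ be the final set of exhausted indices. Since $\|v\|_1^2\le k$,
$$0\le v^\top Wv\le\max_{h\in S}W_{hh}+(k-1)\max_{i,j\in S,\ i\ne j}|W_{ij}|.$$
So some atom with indices in $S$ has $\langle W,E\rangle\ge0$. That atom is unavailable at the end, so $C$ meets $S$. If $p(C)\le1/(2k)$, we have (a).

Otherwise $c=\sum_Ec_E\ge p(C)/3>1/(6k)$. Put $X=c^{-1}\sum_Ec_EE$. No budget is overspent, so $\sum_Ec_E\Pi_E\preceq D$, and hence $\pm X\preceq kD/c\preceq6k^2D$. The other parts of (b) hold because $X$ is a convex combination of the selected atoms. ∎

**Proof of Theorem 4.** Put
$$\varepsilon=\frac1{90k^2},\qquad T=\lceil\varepsilon^{-2}\ln(d+1)\rceil,\qquad K=\varepsilon T\ge\frac1\varepsilon.$$
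Let $q$ be the Taylor polynomial of $e^{-s}$ at $0$ of degree $n=\lceil8K\rceil$. For $|s|\le K$,
$$|q(s)-e^{-s}|\le e^K\Big(\frac{eK}{n+1}\Big)^{n+1}\le e^{-7K}\le\varepsilon e^{-s}. \tag{2}$$

*Algorithm.* Give every index weight $1$, and run in phases. In each phase, let $p$ be the normalized weights and $D=\operatorname{diag}(p)$. Define the linear map
$$G(X)=\frac1{6k^2}\begin{pmatrix}D^{-1/2}XD^{-1/2}&0\\0&\langle A,X\rangle\end{pmatrix}.$$
Start from the $(d+1)\times(d+1)$ matrix $Z_0=0$. For $t=1,\dots,T$, compute
$$q(Z_{t-1})=\begin{pmatrix}Y&0\\0&a\end{pmatrix},\qquad W=D^{-1/2}YD^{-1/2}+aA,$$
and apply Lemma 5.

- In case (a), double the weights on $C$, abandon the phase and start a new one.
- In case (b), call the output $X_t$, and set $G_t=G(X_t)$ and $Z_t=Z_{t-1}+\varepsilon G_t$.

When a phase completes all $T$ steps, put $\bar X=T^{-1}\sum_tX_t$ and return $X=(5\bar X+D)/6$.

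*The lemma applies.* By (b), each $G_t$ has operator norm at most $1$. So the eigenvalues of $Z_{t-1}$ lie in $[-K,K]$. By (2), $Y\succeq0$ and $a\ge0$, which gives $v^\top Wv\ge0$.

*Few phases are abandoned.* An abandoned phase doubles the weight of some index in $S$. It multiplies the total weight by at most $1+1/(2k)$. After $N$ such phases,
$$2^{N/k}\le d\,e^{N/(2k)},$$
so $N<6k\ln d$. If no suitable $v$ is promised, we simply stop once this bound is exceeded.

*A completed phase succeeds.* We have $\langle q(Z_{t-1}),G_t\rangle=\langle W,X_t\rangle/(6k^2)\ge0$. Applying (2) in an eigenbasis of $Z_{t-1}$ gives
$$\langle e^{-Z_{t-1}},G_t\rangle\ge-\varepsilon\operatorname{tr}e^{-Z_{t-1}}.$$
Golden–Thompson and $e^{-\varepsilon G_t}\preceq(1+\varepsilon^2)I-\varepsilon G_t$ now yield
$$\operatorname{tr}e^{-Z_t}\le(1+2\varepsilon^2)\operatorname{tr}e^{-Z_{t-1}}.$$
Therefore
$$-\lambda_{\min}(Z_T)\le\ln(d+1)+2\varepsilon^2T\le3\varepsilon^2T.$$
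Since $Z_T=\varepsilon T\,G(\bar X)$, we get $G(\bar X)\succeq-3\varepsilon I$. This says that $\bar X\succeq-D/5$ and $\langle A,\bar X\rangle\ge-1/5$.

Hence $X\succeq0$, $\operatorname{tr}X=1$ and $\|X\|_1\le(5k+1)/6\le k$. Since $\langle A,D\rangle\ge-1$, we also have $\langle A,X\rangle\ge-1/3$, that is, $\langle M,X\rangle\ge4/3$.

*Running time.* Each $Z_t$ has $O(dT)$ nonzero entries. Horner's rule therefore computes $q(Z_t)$ in time $O(Kd^2T)$, which dominates the cost of a step. There are $O(Tk\log d)$ steps, so the total time is
$$O(d^2k\,\varepsilon T^3\log d)=O(d^2k^{11}\log^4d).\qquad∎$$
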